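\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lambda_*}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{Critical functions and minimizing solutions on compact Riemannian manifolds for all exponents $1<p<n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collion proved that the equation $\triangle_\g u+hu=fu^{(n+2)/(n-2)}$ has a minimizing solution when $h$ is a critical function and a strict inequality holds at the maximum points of $f$. He asked for a counterpart for the $p$-Laplacian. We extend his theorem to every dimension $n\ge2$ and every $1<p<n$, with no hypothesis on the Hessian of $f$. According to $(n,p)$, the condition bears on $h$, on the scalar curvature and $\triangle_\g f$, or on the mass of a nonlinear Green function. The non-strict condition is always necessary, and strictness cannot be dropped for any $(n,p)$. For $n<\min(p^2,3p-2)$ we characterize the critical functions among the weakly critical ones.
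\end{abstract}

\section{Introduction}

The Yamabe problem and the prescribed scalar curvature problem lead to the equation $\triangle_\g u+hu=fu^{\frac{n+2}{n-2}}$. Aubin \cite{Au2} solved it by minimization whenever the infimum of the energy lies strictly below a threshold given by the best Sobolev constant. Critical functions describe what happens at the threshold itself. They were introduced by Hebey and Vaugon \cite{HV} for constant $f$, and studied by Collion \cite{C1,C2} for general $f$. In \cite[\S8.2]{C1}, Collion asks whether his results extend to the $p$-Laplacian. We extend his main theorem to the whole range $1<p<n$.

\medskip\noindent\textbf{Data.} $(M,\g)$ is a smooth compact connected Riemannian manifold without boundary, of dimension $n\ge2$ and scalar curvature $S_\g$. We fix $1<p<n$ and write
\[
q=\frac{np}{n-p},\qquad \triangle_pu=-\operatorname{div}_\g(|\nabla u|^{p-2}\nabla u),\qquad \triangle_\g=\triangle_2 .
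\]
The function $f$ is $C^2$ with $\sup f>0$, and $\Max f$ is the set of its maximum points. Every potential $h$ is continuous and \emph{coercive}: for some $c>0$,
\[
I_h(u):=\int_M(|\nabla u|^p+h|u|^p)\,dv_\g\ \ge\ c\|u\|^p ,
\]
where $\|\cdot\|$ is the norm of the Sobolev space $H_1^p(M)$. We set
\[
\mathcal H_f=\Big\{u\in H_1^p(M):\int_Mf|u|^q\,dv_\g=1\Big\},\qquad \lambda_{h,f}=\inf_{\mathcal H_f}I_h .
\]
A function that achieves $\lambda_{h,f}$ is called a \emph{minimizing solution}. It is $C^{1,\alpha}$ and, up to sign, positive \cite{D1}, and it solves
\[
(E_{h,f})\qquad \triangle_pu+hu^{p-1}=\lambda_{h,f}\,fu^{q-1}.
\]
Let $\ls=K(n,p)^{-p}$ be the largest constant such that $\ls\|u\|_q^p\le\|\nabla u\|_p^p$ on $\R^n$. Concentrated test functions give $\lambda_{h,f}\le\ls(\sup f)^{-p/q}$.

\begin{definition}
The function $h$, or the pair $(h,f)$, is \emph{subcritical} if $\lambda_{h,f}<\ls(\sup f)^{-p/q}$, and \emph{weakly critical} if equality holds. The function $h$ is \emph{critical} for $f$ if it is weakly critical and every potential $k\le h$, $k\ne h$, is subcritical.
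\end{definition}

A subcritical pair has a minimizing solution (\cite{Au2,D1}, or Lemma \ref{lcc} below). If a weakly critical $h$ has one, then testing with this positive function shows that $h$ is critical. Hence no potential $k\ge h$, $k\neq h$, above a weakly critical $h$ has a minimizing solution. The problem is to know whether a critical function has one.

\section{Statement of the results}

The result that we extend is the following.

\begin{known}[Collion]
Let $p=2$ and $n\ge4$, and let $h,f$ be smooth. Suppose that $h$ is weakly critical and is a $C^{0,\alpha}$ limit of subcritical functions $h_t\le h$. If $\frac{4(n-1)}{n-2}h>S_\g-\frac{n-4}2\frac{\triangle_\g f}{f}$ on $\Max f$, then $(E_{h,f})$ has a minimizing solution.
\end{known}

This is Theorem 1 of \cite{C1}, where the maxima of $f$ are assumed nondegenerate. That assumption is removed in \cite{C2} by means of two-sided pointwise estimates on blowing-up solutions. The case of constant $f$ is due to Djadli and Druet \cite{DD} and Hebey and Vaugon \cite{HV}. In dimension 3 the condition bears on the mass of the Green function; see Druet \cite{D3} and \cite[Theorems 6--8]{C1}. Mesmar and Robert \cite{MR} give a more recent analysis for $p=2$.

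For general $p$, the pairs $(n,p)$ fall into four ranges:
\begin{gather*}
\text{(I) } p<2,\ n\ge p^2;\qquad \text{(II) } p=2,\ n\ge4;\qquad \text{(III) } p>2,\ n\ge3p-2;\\
\text{(IV) } n<\min(p^2,3p-2).
\end{gather*}
Let $\omega$ be the area of the unit sphere of $\R^n$, and put
\[
\nu=\frac{n-p}{p-1},\qquad \sigma=\min(p,2),\qquad \Gamma(r)=\nu^{-1}\omega^{-\frac1{p-1}}r^{-\nu}.
\]
Thus $\Gamma$ is the Euclidean fundamental solution of $\triangle_p$, and range (IV) is defined by $\nu<\sigma$.

\begin{proposition}\label{pgreen}
In range (IV), for each $x\in M$ there is a unique positive $G\in C^1(M\setminus\{x\})$ such that $\triangle_pG+hG^{p-1}=0$ in $M\setminus\{x\}$ and $G(y)/\Gamma(d_\g(x,y))\to1$ as $y\to x$. For some real number $m_h(x)$, called the \emph{mass},
\[
G(y)=\Gamma(d_\g(x,y))+m_h(x)+o(1)\qquad\text{as }y\to x .
\]
\end{proposition}

For $P\in\Max f$ we define
\[
\Lambda_{h,f}(P)=
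\begin{cases}
h(P)&\text{in (I)},\\[3pt]
\dfrac{4(n-1)}{n-2}h(P)-S_\g(P)+\dfrac{n-4}2\,\dfrac{\triangle_\g f(P)}{f(P)}&\text{in (II)},\\[9pt]
-S_\g(P)+\dfrac{n-3p+2}{p}\,\dfrac{\triangle_\g f(P)}{f(P)}&\text{in (III)},\\[7pt]
-m_h(P)&\text{in (IV)}.
\end{cases}
\]

\begin{proposition}\label{pnec}
If $h$ is weakly critical for $f$, then $\Lambda_{h,f}\ge0$ on $\Max f$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{t1}
Let $1<p<n$, and let $h$ be weakly critical for $f$ with $\Lambda_{h,f}>0$ on $\Max f$. Suppose that $(h,f)$ is a limit in $C^0\times C^2$ of subcritical pairs, as is the case if $h$ is critical. Then:
\begin{itemize}
\item[a/] $(E_{h,f})$ has a minimizing solution, and $h$ is critical;
\item[b/] the set of minimizing solutions is compact in $H_1^p(M)$;
\item[c/] for every $k$ close enough to $h$ in $C^0$, the functional $I_k$ has a positive local minimizer on $\mathcal H_f$, so that $\triangle_pu+ku^{p-1}=fu^{q-1}$ has a positive solution.
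\end{itemize}
\end{theorem}

In range (II), part a/ contains Collion's theorem. Here $h$ is only continuous, the approximation need not be from below, and $h$ and $f$ may vary together. Part c/ applies to potentials $k\ge h$, $k\ne h$, which have no minimizing solution. In range (III) the condition does not involve $h$: when it holds, \emph{every} critical function has a minimizing solution.

In range (IV) the limit case can be included.

\begin{theorem}\label{t2}
Let $n<\min(p^2,3p-2)$, and let $h$ be weakly critical for $f$. The following are equivalent:
\begin{itemize}
\item[(i)] $h$ is critical;
\item[(ii)] $(h,f)$ is a limit in $C^0\times C^2$ of subcritical pairs;
\item[(iii)] $(E_{h,f})$ has a minimizing solution, or $m_h$ vanishes at a point of $\Max f$.
\end{itemize}
\end{theorem}

The next theorem provides constant critical functions. For $f>0$ with $\sup f=1$, let $B_0(f)\in(0,+\infty]$ be the infimum of the numbers $B$ such that
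\begin{equation}\label{sob}
\ls\Big(\int_Mf|u|^q\Big)^{p/q}\le\int_M|\nabla u|^p+B\int_M|u|^p\qquad\text{for all }u\in H_1^p(M).
\end{equation}

\begin{theorem}\label{t3}
Let $f>0$ and $\sup f=1$. In range (III), assume that $S_\g<\frac{n-3p+2}p\triangle_\g f$ on $\Max f$. Then $B_0(f)$ is finite. In ranges (I), (III) and (IV) it is a critical function for $f$. In ranges (I) and (III), inequality \eqref{sob} with $B=B_0(f)$ has extremal functions.
\end{theorem}

By Proposition \ref{pnec}, $B_0(f)=+\infty$ in range (III) if the opposite strict inequality holds at one point of $\Max f$. Finally, the strict inequality in Theorem \ref{t1} is needed for every $(n,p)$.

\begin{theorem}\label{t4}
For every $M$ and every $1<p<n$, there are a smooth metric $\g$, a smooth $f\ge0$ with a single, nondegenerate maximum point, and a smooth $h$ that is critical for $f$, such that $(E_{h,f})$ has no minimizing solution.
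\end{theorem}

For $p\neq2$, the closest earlier work is as follows. Inequality \eqref{sob} with $f=1$ is the subject of the AB program. The memoir \cite{DH} presents the results of Aubin--Li and of Druet on its validity, including the role of $S_\g$ when $p>2$. We claim no novelty for the finiteness of $B_0(f)$ in the cases where it follows from these results. Extremals for $f=1$, $p<2$ and $n>p^2$ were found in \cite{DD}. Green functions of $\triangle_p$ are studied in \cite{Se,KV}, and on manifolds in \cite{AB}. For a constant potential on a Euclidean domain, Angeloni and Esposito \cite{AE1} constructed the mass when $p\ge2$ and $p>n/2$, and they applied it to the Brezis--Nirenberg problem in \cite{AE2}.

\section{The three main tools}

From now on $\sup f=1$, which is no loss of generality. We write $p'=p/(p-1)$ and $u\wedge t=\min(u,t)$. Integrals on $M$ are taken for $dv_\g$, and integrals on $\R^n$ for Lebesgue measure.

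\subsection{The concentration point}

By \cite{Au1,Ta,CNV}, the nonnegative Euclidean extremals with $L^q$ norm 1 are the translates of
\[
U_\mu(y)=a_0\,\mu^{\nu/p}\big(\mu^{p'}+|y|^{p'}\big)^{-\frac{n-p}p},\qquad\mu>0,
\]
where $a_0=a_0(n,p)$. They solve $\triangle_pU_\mu=\ls U_\mu^{q-1}$. We put $U=U_1$.

We use two results of Lions \cite{L}. First, if $v_i\ge0$ on $\R^n$, $\|v_i\|_q\to1$ and $\|\nabla v_i\|_p^p\to\ls$, then a subsequence converges to $U$ in $L^q$ after translations and dilations. Second, if $u_i\rightharpoonup u$ in $H_1^p(M)$, then along a subsequence, in the sense of measures,
\begin{equation}\label{lions}
|u_i|^q\rightharpoonup|u|^q+\sum_jb_j\delta_{x_j},\qquad \lim|\nabla u_i|^p\ge|\nabla u|^p+\ls\sum_jb_j^{p/q}\delta_{x_j}.
\end{equation}
If $u_i\in\mathcal H_f$ and $b=\sum b_j$, it follows that
\begin{equation}\label{split}
\int f|u|^q\ge1-b,\qquad \lim I_h(u_i)\ge I_h(u)+\ls b^{p/q}.
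\end{equation}

\begin{lemma}\label{lcc}
Let $u_i\in\mathcal H_f$, $I_h(u_i)\to\lambda_{h,f}$ and $u_i\rightharpoonup u$. If $u=0$, then $\lambda_{h,f}=\ls$. If $u\ne0$, then $u_i\to u$ strongly and $u$ is a minimizing solution.
\end{lemma}

\begin{proof}
If $u=0$, then $b\ge1$ in \eqref{split}, which gives the first claim. If $u\ne0$, then $I_h(u)>0$, so $b<1$. Since $\lambda_{h,f}\le\ls$, \eqref{split} gives $1\ge(1-b)^{p/q}+b^{p/q}$, and so $b=0$. Hence $u\in\mathcal H_f$ and $\|\nabla u_i\|_p\to\|\nabla u\|_p$.
\end{proof}

\subsection{Rearrangement}

For $A\subset M$, let $\rho_A$ be the radius of the Euclidean ball of volume $\vol A$. For $u\ge0$ on $M$, let $u^*$ be the radial nonincreasing function on $\R^n$ with the same distribution function.

Druet \cite{D2} proved the following. If $S_\g(x)<n(n-1)K_0$, then every domain contained in a small enough ball about $x$ has perimeter at least that of the ball of the same volume in the space form of curvature $K_0$. Now let $s>S_\g(x)$, and put
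\[
\kappa=\frac{s}{2n(n+2)},\qquad \phi(r)=1-\kappa r^2 .
\]
Choose $K_0$ with $S_\g(x)<n(n-1)K_0<s$ and expand the area of small balls in the space form. We find $\delta>0$ such that every $A\subset B(x,\delta)$ has perimeter at least $\omega\rho_A^{n-1}\phi(\rho_A)$, with $\phi(\rho_A)\ge\frac12$. The usual coarea argument, as in \cite{Au1,Ta}, then gives
\begin{equation}\label{PS}
\int_M|\nabla w|^p\ \ge\int_{\R^n}\phi(|y|)^p|\nabla w^*|^p\ \ge\int_{\R^n}(1-p\kappa|y|^2)|\nabla w^*|^p
\end{equation}
for all $0\le w\in H_1^p(M)$ with compact support in $B(x,\delta)$.

\subsection{Iteration and truncation}

We use the standard local estimates \cite{Se,To}. Suppose that $u\ge0$ and $\triangle_pu\le Vu^{p-1}$ in an open set, with $V$ bounded in a Lebesgue space of exponent greater than $n/p$. Then for any $\gamma>0$ we have $u\le C(\int u^\gamma)^{1/\gamma}$ on compact subsets. Nonnegative solutions of $\triangle_pu=Vu^{p-1}$ with $V$ bounded satisfy the Harnack inequality and interior $C^{1,\alpha}$ estimates.

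The next lemma adapts the truncation estimates of \cite{B+} to a potential that may change sign.

\begin{lemma}\label{ltr}
Let $0\le u\in H_1^p(M)$ and $L>0$. Suppose that
$\int|\nabla(u\wedge t)|^p+\int hu^{p-1}(u\wedge t)\le Lt$ for all $t>0$. Then
\[
\int u^{p-1}\le CL,\qquad \|u\wedge t\|^p\le CLt,\qquad u^*(y)\le CL^{\frac1{p-1}}|y|^{-\nu},
\]
where $C$ depends only on $(M,\g)$, $p$, $\|h\|_\infty$ and the coercivity constant.
\end{lemma}

\begin{proof}
By coercivity,
\begin{equation}\label{tr1}
\|u\wedge t\|^p\le Ct\Big(L+\int_{\{u>t\}}u^{p-1}\Big).
\end{equation}
Put $N=\int u^{p-1}$ and $e(T)=\sup_{t\ge T}t^{-1}\|u\wedge t\|^p$. Then $e(T)\le C(L+N)$. The Sobolev inequality gives
\begin{equation}\label{tr2}
\vol\{u\ge t\}\le C\big(e(T)\,t^{1-p}\big)^{\frac n{n-p}}\qquad(t\ge T).
\end{equation}
Integrating, we get $\int_{\{u>T\}}u^{p-1}\le Ce(T)\big(e(T)T^{1-p}\big)^{p/(n-p)}$. Take $T^{p-1}=D(L+N)$ with $D$ a large constant. The last integral can then be absorbed in \eqref{tr1}, so that $e(T)\le CL$. Hence
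\[
N\le\int(u\wedge T)^{p-1}+CL\le C(LT)^{1/p'}+CL\le CL^{1/p'}(L+N)^{1/p}+CL ,
\]
and $N\le CL$. The other two bounds follow from \eqref{tr1} and \eqref{tr2}.
\end{proof}

\subsection{Principle of the proof}

For a function concentrated at scale $\mu$, the potential contributes to the energy at order $\mu^p$. The curvature and $f$ contribute at order $\mu^2$, and the part far from the concentration point at order $\mu^\nu$. The four ranges correspond to the dominant term. We estimate the rearrangement of the function, for which Lemma \ref{ltr} gives the sharp decay. The term due to $f$ has a sign, so a lower bound on bounded sets after rescaling is enough. This is why we need neither a hypothesis on the Hessian of $f$ nor a two-sided pointwise estimate.

\section{Proof of Theorem \ref{t1}}

\subsection{Setup}

In range (IV) we use the mass through a capacity, in the spirit of \cite{F}. For a compact set $A\subset M$ of positive volume, define $R_h(A)>0$ by
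\[
R_h(A)^{1-p}=\inf\{I_h(u):u\in H_1^p(M),\ u\ge1\text{ a.e. on }A\}.
\]
The following proposition is proved in the Appendix, together with Proposition \ref{pgreen}.

\begin{proposition}\label{pcap}
Assume (IV), and let $x\in M$.
\begin{itemize}
\item[a/] For each $\ve>0$ there is $\delta>0$ such that $R_h(A)\le\Gamma(\rho_A)+m_h(x)+\ve$ whenever $A\subset B(x,\delta)$.
\item[b/] There are Lipschitz functions $0<W_\rho\le1$, equal to $1$ on $B(x,\rho)$, such that $I_h(W_\rho)\le(\Gamma(\rho)+m_h(x)+o(1))^{1-p}$ as $\rho\to0$.
\item[c/] If $k\le h$ and $k\ne h$, then $m_k(x)>m_h(x)$. Moreover $m_{h-\ve}(x)\to m_h(x)$ as $\ve\downarrow0$, and $m_B(x)\to-\infty$ as the constant $B$ tends to $+\infty$.
\end{itemize}
\end{proposition}

The main step is a statement on subsolutions.

\begin{proposition}\label{pblow}
Let $f_i\to f$ in $C^2$ with $\sup f_i=1$. Let $0\le u_i\in C^1(M)$ satisfy
\begin{equation}\label{hyp}
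\triangle_pu_i+hu_i^{p-1}\le\ls u_i^{q-1},\qquad\int f_iu_i^q=1,\qquad I_h(u_i)\le\ls,\qquad\|u_i\|_p\to0 .
\end{equation}
Then, along a subsequence, $u_i^q\rightharpoonup\delta_{x_0}$ with $x_0\in\Max f$ and $\Lambda_{h,f}(x_0)\le0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t1} a/ and b/, assuming Proposition \ref{pblow}]
Let $(h_i,f_i)\to(h,f)$ be subcritical pairs, normalized by $\sup f_i=1$. Let $u_i>0$ be minimizing solutions for them. They are bounded in $H_1^p$, and we may assume that $u_i\rightharpoonup u$.

Suppose that $u=0$. For each small $\ve>0$, the $u_i$ satisfy \eqref{hyp} with the potential $h-\ve$ for $i$ large. We extract a subsequence once to fix $x_0$, and obtain $\Lambda_{h-\ve,f}(x_0)\le0$ for all small $\ve$. Letting $\ve\to0$, with Proposition \ref{pcap} c/ in range (IV), contradicts $\Lambda_{h,f}(x_0)>0$.

Thus $u\ne0$. Since $\int fu_i^q\to1$ and $\limsup I_h(u_i)\le\ls=\lambda_{h,f}$, Lemma \ref{lcc} applies after normalization. It shows that $u_i\to u$ strongly and that $u$ is a minimizing solution. This proves a/. The same argument applied to a sequence of positive minimizing solutions of $(E_{h,f})$ proves b/.
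\end{proof}

\subsection{The concentration phenomenon}

We now prove Proposition \ref{pblow}, passing to subsequences when needed.

\medskip\noindent\textbf{a/ The concentration point and the profile.}
We have $u_i\rightharpoonup0$. In \eqref{lions}, $\sum f(x_j)b_j=1$ and $\sum b_j^{p/q}\le1$. So there is a single atom $x_0$, and
\[
f(x_0)=1,\qquad u_i^q\rightharpoonup\delta_{x_0},\qquad|\nabla u_i|^p\rightharpoonup\ls\delta_{x_0}.
\]
Work in normal coordinates at $x_0$, with a cut-off function $\eta$ equal to 1 near $x_0$. Then $\eta u_i$ is a minimizing sequence for the Euclidean Sobolev inequality. Hence there are $z_i\to0$ and $\mu_i\to0$ such that
\[
\widetilde u_i(y):=\mu_i^{\frac{n-p}p}(\eta u_i)(z_i+\mu_iy)\longrightarrow U\quad\text{in }L^q(\R^n).
\]
Put $\widehat u_i(y)=\mu_i^{(n-p)/p}u_i^*(\mu_iy)$. The distribution functions of the $\widehat u_i$ converge to that of $U$, so $\widehat u_i\to U$ almost everywhere. As $\|\widehat u_i\|_q\to1$, the convergence also holds in $L^q$. We set
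\[
\tau_i=\mu_i^{\nu/p},\qquad\text{so that}\qquad\tau_i^{p-1}=\mu_i^{\frac{n-p}p},\qquad\tau_i^p=\mu_i^\nu .
\]

\noindent\textbf{b/ The strong estimate.} We claim that
\begin{equation}\label{strong}
c\,\tau_i^{p-1}\le\int u_i^{q-1}\le C\tau_i^{p-1},\qquad\|u_i\wedge t\|^p\le C\tau_i^{p-1}t,\qquad u_i^*(y)\le C\tau_i|y|^{-\nu}.
\end{equation}
The lower bound follows from Fatou's lemma. Testing \eqref{hyp} with $u_i\wedge t$ shows that Lemma \ref{ltr} applies with $L=\ls\int u_i^{q-1}$. Define $\ell_i$ by $\int u_i^{q-1}=\ell_i^{(n-p)/p}$. It remains to prove that $\ell_i\le C\mu_i$.

The functions $V_i(y)=\ell_i^{(n-p)/p}u_i^*(\ell_iy)$ are bounded in $L^q$. They satisfy $\int V_i^{q-1}=1$ and $V_i^{q-1}\le C|y|^{-n-p'}$. Suppose that $\ell_i/\mu_i\to\infty$. By a/, $V_i\to0$ in $L^q$ outside every neighbourhood of the origin. H\"older's inequality near the origin and dominated convergence elsewhere give $\int V_i^{q-1}\to0$, a contradiction.

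\medskip\noindent\textbf{c/ Localization.} For each $\delta>0$,
\begin{equation}\label{loc}
u_i\le C_\delta\tau_i\qquad\text{on }M\setminus B(x_0,\delta).
\end{equation}
Indeed, let $\zeta$ be a cut-off function vanishing near $x_0$. Testing \eqref{hyp} with $\zeta^pu_i^{q-p+1}$ and using the Sobolev and H\"older inequalities, we get
\[
\|\zeta u_i^{q/p}\|_q^p\le C+C\|u_i\|_{L^q(\operatorname{supp}\zeta)}^{q-p}\|\zeta u_i^{q/p}\|_q^p .
\]
The last term can be absorbed. So $u_i^{q-p}$ is locally bounded away from $x_0$ in the Lebesgue space of exponent $\frac qp\cdot\frac np>\frac np$. Since $\int u_i^{p-1}\le C\tau_i^{p-1}$, the local estimate of \S3.3 gives \eqref{loc}.

\medskip\noindent\textbf{d/ Decay of the gradient.}
Fix $s>S_\g(x_0)$, and let $\kappa,\phi,\delta$ be as in \eqref{PS}. For $t\ge C_{\delta/2}\tau_i$, inequality \eqref{PS} applies to $(u_i-t)_+$, whose rearrangement is $v=(u_i^*-t)_+$. It also applies to $(u_i\wedge u_i^*(r)-t)_+$. With \eqref{strong}, this gives
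\begin{equation}\label{tail}
\int_{|y|>r}|\nabla v|^p\le C\|u_i\wedge u_i^*(r)\|^p\le C\min(1,\tau_i^pr^{-\nu}),
\end{equation}
where $C$ is independent of $i$, $t$ and $r$.

\medskip\noindent\textbf{e/ The contribution of $f$.}
Let $Z_i=\int(1-f_i)u_i^q$. Then $Z_i\ge0$ and $Z_i\to0$. We claim that, if $\nu>2$,
\begin{equation}\label{fatou}
\liminf\mu_i^{-2}Z_i\ge\frac{\triangle_\g f(x_0)}{2n}\,Z_0,\qquad\text{where }Z_0=\int|y|^2U^q .
\end{equation}
The functions $F_i(y)=\mu_i^{-2}(1-f_i)(z_i+\mu_iy)$ are nonnegative. Their Hessians converge locally uniformly to $Q=-\nabla^2f(x_0)$. Taylor's formula and nonnegativity on $|y|\le2$ give $|\nabla F_i(0)|\le\frac12F_i(0)+C$.

Take a subsequence realizing the lower limit. If $F_i(0)\to\infty$, then $F_i\to\infty$ uniformly on the unit ball, and $\mu_i^{-2}Z_i\to\infty$. Otherwise we may assume that $F_i\to a+\langle\xi,y\rangle+\frac12Q(y,y)$ locally uniformly, with $a\ge0$. We have $F_i\ge0$, $\widetilde u_i\to U$ in $L^q$, and $U$ is radial. Hence, for every $r$,
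\[
\liminf\mu_i^{-2}Z_i\ge\int_{|y|<r}\Big(a+\frac{\operatorname{tr}Q}{2n}|y|^2\Big)U^q .
\]
Since $\operatorname{tr}Q=\triangle_\g f(x_0)$, letting $r\to\infty$ proves \eqref{fatou}.

\subsection{The central argument in ranges (I), (II) and (III)}

We first record some constants. Put $X_0=\int|y|^2|\nabla U|^p$ if $\nu>2$, and $Y_0=\int U^p$ if $\nu>p$. The functions $U^q$ and $|\nabla U|^p$ are multiples of $(1+r^{p'})^{-n}$ and $r^{p'}(1+r^{p'})^{-n}$. The Beta integrals $\mathrm B_k=\int_0^\infty r^{k-1}(1+r^{p'})^{-n}dr$ satisfy $\mathrm B_{k+p'}/\mathrm B_k=k/(n+\nu-k)$. For $\nu>2$, the values $k=n$ and $k=n+2$ give
\[
X_0=\frac{(n+2)(n-p)}{n(n-3p+2)}\,\ls Z_0 .
\]
If moreover $p=2$, testing the equation of $U$ with $|y|^2U$ gives $X_0-nY_0=\ls Z_0$. Therefore
\begin{equation}\label{const}
c_*:=\frac{pX_0}{2n(n+2)},\qquad\frac pq\,\frac{\ls Z_0}{2n}=\frac{n-3p+2}p\,c_*,\qquad Y_0=\frac{4(n-1)}{n-2}\,c_*\ \text{ if }p=2 .
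\end{equation}

Take $t_i=C_{\delta/2}\tau_i$, and put
\[
v_i=(u_i^*-t_i)_+,\qquad X_i=\int|y|^2|\nabla v_i|^p=\int_0^\infty2r\int_{|y|>r}|\nabla v_i|^p\,dy\,dr,\qquad Y_i=\int u_i^p .
\]
All rearrangements are supported in a fixed ball. By \eqref{tail}, $X_i\to0$, so \eqref{PS} gives $\limsup\|\nabla v_i\|_p^p\le\ls$. The rescaled functions $\mu_i^{(n-p)/p}v_i(\mu_i\,\cdot)$ tend to $U$ in $L^q$. By uniform convexity, their gradients tend to $\nabla U$ in $L^p$. The bounds \eqref{strong} and \eqref{tail}, dominated convergence and Fatou's lemma now give
\[
\begin{array}{ll@{\qquad}ll}
\nu>2:&X_i\sim X_0\mu_i^2,&\nu>p:&Y_i\sim Y_0\mu_i^p,\\[2pt]
\nu=2:&\mu_i^2\ll X_i\le C\mu_i^2|\log\mu_i|,&\nu=p:&\mu_i^p\ll Y_i\le C\mu_i^p|\log\mu_i|,\\[2pt]
\nu<2:&X_i=O(\mu_i^\nu),&\nu<p:&Y_i=O(\mu_i^\nu).
\end{array}
\]
Here $\ll$ means that the quotient tends to 0. These estimates, \eqref{loc} and the continuity of $h$ give
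\[
\int hu_i^p=(h(x_0)+o(1))Y_i+O(\mu_i^\nu).
\]
By convexity and \eqref{strong},
\[
\int v_i^q\ge\int u_i^q-qt_i\int u_i^{q-1}\ge1+Z_i-C\mu_i^\nu .
\]
We insert these relations, \eqref{PS} and the Euclidean Sobolev inequality for $v_i$ into $I_h(u_i)\le\ls$. We obtain
\begin{equation}\label{main}
\Big(\frac pq\ls+o(1)\Big)Z_i-p\kappa X_i+(h(x_0)+o(1))Y_i\le C\mu_i^\nu .
\end{equation}

\emph{Range (I).} Here $X_i+\mu_i^\nu=o(Y_i)$. Since $Z_i\ge0$, \eqref{main} gives $h(x_0)\le0$.

\emph{Ranges (II) and (III) with $n>3p-2$.} Here $\nu>2$, and $Y_i=o(\mu_i^2)$ if $p>2$. Divide \eqref{main} by $\mu_i^2$ and use \eqref{fatou} and \eqref{const}. We get $c_*(\Lambda_{h,f}(x_0)+S_\g(x_0)-s)\le0$, and we let $s\downarrow S_\g(x_0)$.

\emph{Range (III) with $n=3p-2$.} Here $\nu=2<p$, so $Y_i+\mu_i^\nu=o(X_i)$, and \eqref{main} gives $s\ge0$. Letting $s\downarrow S_\g(x_0)$, we get $\Lambda_{h,f}(x_0)=-S_\g(x_0)\le0$.

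\emph{Range (II) with $n=4$.} Here $\nu=p=2$ and $\tau_i=\mu_i$. We use the first inequality of \eqref{PS}, together with
\[
\int\phi^2|\nabla v_i|^2=\int|\nabla(\phi v_i)|^2-8\kappa\int\phi v_i^2\ge\ls\|\phi v_i\|_4^2-\frac s6\int\phi v_i^2 .
\]
By \eqref{strong}, $\int(\phi v_i)^4\ge1-C\mu_i^2$ and $\int\phi v_i^2=Y_i+O(\mu_i^2)$. Hence $(h(x_0)-s/6+o(1))Y_i\le C\mu_i^2$. Since $\mu_i^2\ll Y_i$, letting $i\to\infty$ and then $s\downarrow S_\g(x_0)$ gives $6h(x_0)\le S_\g(x_0)$.

\subsection{The central argument in range (IV)}

Suppose that $m_h(x_0)<0$, and fix $0<\beta<-m_h(x_0)$. We shall build a function that violates the Euclidean Sobolev inequality. The gain comes from adding a small potential, as in Brezis and Lieb \cite{BL}.

Let $T$ be large, and put
\[
t=T\tau_i,\qquad A=\{u_i\ge t\},\qquad v=(u_i^*-t)_+ .
\]
For large $i$ the set $A$ has positive volume, and $\rho_A\le CT^{-1/\nu}$ by \eqref{strong}. The constants $c,C$ below do not depend on $T$ or $i$. By \eqref{loc} and Proposition \ref{pcap} a/, we have $R_h(A)\le\Gamma(\rho_A)-\beta$ if $T$ is large enough. Hence
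\[
I_h(u_i\wedge t)\ge t^p(\Gamma(\rho_A)-\beta)^{1-p}.
\]
By \eqref{strong} and \eqref{tail}, $\int_Au_i^p+\int|y|^2|\nabla v|^p\le C\tau_i^pT^{1-\sigma/\nu}$. With \eqref{PS}, we obtain
\begin{equation}\label{low}
\int|\nabla v|^p+t^p(\Gamma(\rho_A)-\beta)^{1-p}\le I_h(u_i)+C\tau_i^pT^{1-\sigma/\nu}\le\ls+C\tau_i^pT^{1-\sigma/\nu}.
\end{equation}
For $0<\theta<1$, define on $\R^n$
\[
V=v+t\,\Big(1\wedge\frac{(\Gamma(|y|)-\beta)_+}{\Gamma(\rho_A)-\beta}\Big)+\theta\tau_i\Big(1\wedge\frac{\Gamma(|y|)}{\beta}\Big).
\]
The gradients of the three terms are supported in essentially disjoint sets, and $\int_{\{a<\Gamma<a'\}}|\nabla\Gamma|^p=a'-a$. So \eqref{low} gives
\[
\int|\nabla V|^p\le\ls+\tau_i^p\big(CT^{1-\sigma/\nu}+\theta^p\beta^{1-p}\big).
\]
On the ball $|y|<\rho_A$ we have $V=u_i^*+\theta\tau_i$. Outside $A$ we have $u_i<T\tau_i$, and $q>p$. Hence, for fixed $T$ and as $i\to\infty$,
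\[
\int V^q\ge\int_Au_i^q+q\theta\tau_i\int_Au_i^{q-1}\ge1+(c\,\theta+o(1))\tau_i^p .
\]
The Euclidean Sobolev inequality for $V$ now gives $c\,\theta\le CT^{1-\sigma/\nu}+\theta^p\beta^{1-p}$, with another $c>0$. Since $p>1$ and $\sigma>\nu$, this fails for $\theta$ small and $T$ large. So $m_h(x_0)\ge0$, and Proposition \ref{pblow} is proved. \qed

\subsection{Solutions beyond the threshold}

We prove Theorem \ref{t1} c/. Let $\mathcal M$ be the nonempty compact set of minimizing solutions of $(E_{h,f})$, and let $2\ve_0=\min_{\mathcal M}\|u\|_p$. Put
\[
\mathcal X=\{u\in\mathcal H_f:\|u\|_p\ge\ve_0\},\qquad\ell_k=\inf_{\mathcal X}I_k .
\]
Then $\ell_k\to\ls$ as $k\to h$. Fix a small $\ve>0$. By Lemma \ref{lcc}, if $k$ is close enough to $h$, every minimizing sequence for $\ell_k$ is eventually within $\ve$ of $\mathcal M$ in $H_1^p$.

After extraction, such a sequence and its weak limit $u$ lie within $2\ve$ of one element of $\mathcal M$. In \eqref{split} we therefore have $b\le C\ve^q$, and $a=\int f|u|^q$ satisfies $|a-1|\le C\ve$. For $\ve$ small, $\|a^{-1/q}u\|_p>\ve_0$. Hence \eqref{split} gives $\ell_k\ge\ell_k(1-b)^{p/q}+\ls b^{p/q}$, and so $\ls b^{p/q}\le\ell_kb$. As $b$ is small, $b=0$.

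Thus $|u|$ minimizes $I_k$ on $\mathcal X$, and the constraint on $\|u\|_p$ is not active. So $|u|$ is a local minimizer on $\mathcal H_f$ and solves $\triangle_p|u|+k|u|^{p-1}=\ell_kf|u|^{q-1}$. It is $C^{1,\alpha}$ and positive \cite{D1}, and a multiple of it solves the equation in c/. \qed

\section{Test functions and existence of critical functions}

\begin{proof}[Proof of Proposition \ref{pnec}]
Let $P\in\Max f$ with $\Lambda_{h,f}(P)<0$. We find $\psi$ such that $J(\psi):=I_h(\psi)(\int f\psi^q)^{-p/q}<\ls$. Write $r=d_\g(P,\cdot)$ and $\tau=\mu^{\nu/p}$.

\emph{Ranges (I), (II), (III).} We use Aubin's functions $\psi=(U_\mu(r)-U_\mu(\delta))_+$. Let $X,Y,Z$ be the integrals of $|y|^2|\nabla U_\mu|^p$, $U_\mu^p$ and $|y|^2U_\mu^q$ over $|y|<\delta$. In these ranges $\tau^p=o(X+Y)$ and $Z=O(X)$ as $\mu\to0$. The truncation changes each integral in $J$ by $O(\tau^p)$. The spherical means of the volume density, and of $f$ times this density, are
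\[
1-\frac{S_\g(P)}{6n}r^2+o(r^2)\qquad\text{and}\qquad1-\Big(\frac{S_\g(P)}{6n}+\frac{\triangle_\g f(P)}{2n}\Big)r^2+o(r^2).
\]
Hence
\[
J(\psi)=\ls-\frac{S_\g(P)}{6n}X+h(P)Y+\frac pq\ls\Big(\frac{S_\g(P)}{6n}+\frac{\triangle_\g f(P)}{2n}\Big)Z+o(X+Y).
\]
In range (I), $X=o(Y)$. If $p\ge2$ and $\nu>2$, then \eqref{const} gives $J(\psi)=\ls+c_*\Lambda_{h,f}(P)\mu^2+o(\mu^2)$. If $\nu=2<p$, then $Y+Z=o(X)$. If $\nu=p=2$, then $X\sim4Y$ and $Z=o(Y)$. In each case $J(\psi)<\ls$ for small $\mu$.

\emph{Range (IV).} Here $m=m_h(P)>0$. We glue the bubble to the Green function, following Schoen \cite{Sc}. There is $b_0>0$ such that $U_\mu\le b_0\tau\Gamma$ and $|U_\mu'|\le b_0\tau|\Gamma'|$, and such that both quotients tend to 1 for fixed $r>0$ as $\mu\to0$. Integrating the equation of $U_\mu$ gives $\ls\int U_\mu^{q-1}=(b_0\tau)^{p-1}$. Fix a small $\rho$ and put
\[
\psi=U_\mu(r)+b_0\tau m\ \text{ on }B(P,\rho),\qquad\psi=(U_\mu(\rho)+b_0\tau m)W_\rho\ \text{ elsewhere}.
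\]
Below, $\ve_\rho$ denotes quantities that tend to 0 with $\rho$, and $o(1)$ refers to $\mu\to0$ with $\rho$ fixed. On $B(P,\rho)$, the potential and the error in the volume density contribute $O(\tau^p\rho^{\sigma-\nu})$ to $I_h(\psi)$. Also $\int_{|y|>\rho}|\nabla U_\mu|^p=(b_0\tau)^p(\Gamma(\rho)+o(1))$. By Proposition \ref{pcap} b/,
\begin{align*}
I_h(\psi)&\le\ls+(b_0\tau)^p\big[-\Gamma(\rho)+(\Gamma(\rho)+m)^p(\Gamma(\rho)+m+\ve_\rho)^{1-p}+\ve_\rho+o(1)\big]\\
&=\ls+(b_0\tau)^p(m+\ve_\rho+o(1)).
\end{align*}
On $B(P,\rho)$ we have $f\,dv_\g\ge(1-Cr^2)\,dy$, and $\int_{|y|<\rho}|y|^2U_\mu^q=o(\tau^p)$. By convexity,
\[
\int f\psi^q\ge1+qb_0\tau m\int U_\mu^{q-1}+o(\tau^p)=1+\frac{qm}{\ls}(b_0\tau)^p+o(\tau^p).
\]
So $J(\psi)\le\ls-(b_0\tau)^p\big((p-1)m+\ve_\rho+o(1)\big)$. We choose $\rho$ small, and then $\mu$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The pairs $(h-\ve,f)$ show that (i) implies (ii). Assume (ii). By Proposition \ref{pnec}, $m_h\le0$ on $\Max f$. If $m_h$ does not vanish there, Theorem \ref{t1} gives a minimizing solution. This proves (iii).

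Assume (iii). If there is a minimizing solution, then $h$ is critical. Otherwise $m_h(P)=0$ for some $P\in\Max f$. For $k\le h$, $k\ne h$, Proposition \ref{pcap} c/ gives $m_k(P)>0$, so $k$ is subcritical by Proposition \ref{pnec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Suppose that $B_0(f)=+\infty$. Each positive integer $i$ is then a subcritical potential. Its positive minimizing solution $u_i$ satisfies $\|u_i\|_p^p\le\ls/i$. For each constant $B>0$, the $u_i$ with $i\ge B$ satisfy \eqref{hyp} with $h=B$. So there is a point $x_0\in\Max f$ such that $\Lambda_{B,f}(x_0)\le0$ for all $B>0$. This is false for large $B$: by definition in (I) and (II), by hypothesis in (III), and by Proposition \ref{pcap} c/ in (IV).

Thus $B_0(f)$ is finite. It is weakly critical, and all smaller positive constants are subcritical. We conclude by Theorem \ref{t1} in ranges (I) and (III), and by Theorem \ref{t2} in range (IV).
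\end{proof}

\section{The limit case}

We prove Theorem \ref{t4}. For positive functions $u$ and $G$, consider Picone's expression
\[
\mathcal L(u,G)=|\nabla u|^p-|\nabla G|^{p-2}\langle\nabla G,\nabla(u^pG^{1-p})\rangle .
\]
Put $w=u/G$, $\xi=w\nabla G$ and $\zeta=G\nabla w$. Then
\begin{equation}\label{picone}
\mathcal L(u,G)=|\xi+\zeta|^p-|\xi|^p-p|\xi|^{p-2}\langle\xi,\zeta\rangle\ \asymp\ |\zeta|^2(|\xi|+|\zeta|)^{p-2},
\end{equation}
with constants depending only on $p$; see \cite{PTT}. We write $\mathcal L_e$ when the metric is Euclidean.

\emph{The data.} Identify an open subset of $M$ with the Euclidean ball $B_7$, with polar coordinates $(r,\vartheta)$. Let $N(r)\ge1$ be smooth, equal to 1 for $r\le1$ and to a large constant $N_0$ for $r\ge2$. Choose a metric on $M$ which on $B_6$ is
\[
\g=N^2(\alpha^2dr^2+\beta^2r^2d\vartheta^2),\qquad\alpha=1+r^2,\qquad\beta=\alpha^{\frac{p-1}{n-1}}\le\alpha .
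\]
It is smooth at the origin, and $dv_\g=N^n\alpha^p\,dy$. For radial $G$, we have on $B_6$
\begin{equation}\label{compare}
\mathcal L(u,G)\,dv_\g\ge N^{n-p}\mathcal L_e(u,G)\,dy,\qquad\text{with equality if $u$ is radial}.
\end{equation}
Let $f=\chi_0\alpha^{-p}$, where $0\le\chi_0\le1$ is smooth, supported in $B_1$ and equal to 1 on $B_{1/2}$. Its only maximum point is the origin, and this maximum is nondegenerate.

Let $0\le\chi(r)\le1$ equal 1 for $r\le4$ and 0 for $r\ge5$, with $\chi$ and $\chi^{p-1}$ smooth. Define $G>0$ on $M\setminus\{0\}$ by $G=\Gamma$ on $B_4$, $G'=\chi\Gamma'$ on $B_6$, and $G$ constant outside $B_5$. The function $h=-G^{1-p}\triangle_pG$ is smooth and supported in $\{1\le r\le5\}$.

\emph{The function $h$ is weakly critical and has no minimizing solution.} Let $u>0$ be Lipschitz on $M$. Since $u^pG^{1-p}$ tends to 0 at the origin, integration by parts gives $I_h(u)=\int_M\mathcal L(u,G)$.

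Let $D$ denote the gradient in the variables $(\log r,\vartheta)$, and let $w=u/\Gamma$ on $B_4$. By \eqref{picone},
\[
\mathcal L_e(u,\Gamma)\,dy\asymp r^{-\nu}|Dw|^2(w+|Dw|)^{p-2}\,d\log r\,d\vartheta .
\]
Extend $w$ from the annulus $\{2<r<4\}$ to $\{r>2\}$ by successive inversions in the spheres $r=4,8,16,\dots$, and put $\overline u=\Gamma w$ on $\R^n$. Summing a geometric series, we get
\[
\int_{r>2}\mathcal L_e(\overline u,\Gamma)\le C_0\int_{2<r<4}\mathcal L_e(u,\Gamma),\qquad C_0=C_0(n,p).
\]
Choose $N_0^{n-p}\ge C_0$. Since $w$ and $Dw$ are bounded, \eqref{compare} and another integration by parts give
\begin{equation}\label{ex}
I_h(u)\ge\int_{\R^n}\mathcal L_e(\overline u,\Gamma)=\int_{\R^n}|\nabla\overline u|^p\ge\ls\Big(\int_{B_4}|u|^q\,dy\Big)^{p/q}.
\end{equation}
By density, the inequality between the two ends holds on $H_1^p(M)$. A first eigenfunction of $\triangle_p+h$ is positive, so the first eigenvalue is positive and $h$ is coercive. Since $f\,dv_\g=\chi_0\,dy$, \eqref{ex} shows that $h$ is weakly critical. It also shows that $I_h(u)>\ls$ for every positive $u\in\mathcal H_f$. So there is no minimizing solution.

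\emph{The function $h$ is critical.} Let $\psi=U_\mu$ on $B_{1/2}$ and $\psi=U_\mu(\frac12)G/\Gamma(\frac12)$ elsewhere. Put $\tau=\mu^{\nu/p}$. For small $\mu$ we have $\psi\ge c\tau$ on $M$ and $\int f\psi^q\ge1-C\tau^q$. Moreover
\[
I_h(\psi)=\int_{B_{1/2}}\mathcal L_e(U_\mu,\Gamma)\le\int_{\R^n}\mathcal L_e(U_\mu,\Gamma)=\ls .
\]
If $k\le h$ and $k\ne h$, then $I_k(\psi)\le\ls-c\tau^p$ for some $c>0$. As $q>p$, the potential $k$ is subcritical. \qed

\medskip\noindent\emph{Remark.} In this example $h(0)=0$, $S_\g(0)=2n(n-3p+2)$ and $\triangle_\g f(0)=2np$. So $\Lambda_{h,f}(0)=0$ in ranges (I)--(III), as Proposition \ref{pnec} and Theorem \ref{t1} require. In these three ranges we do not characterize the critical functions for which $\Lambda_{h,f}$ vanishes somewhere.

\appendix
\section{Construction of the Green function}

We prove Propositions \ref{pgreen} and \ref{pcap}. Throughout, $\nu<\sigma$, the point $x$ is fixed, $r=d_\g(x,\cdot)$ and $B_\rho=B(x,\rho)$. We use the linearization
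\begin{equation}\label{lin}
|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta=\mathcal A(\xi,\zeta)(\xi-\zeta),
\end{equation}
in which $\mathcal A$ is symmetric with eigenvalues comparable to $(|\xi|+|\zeta|)^{p-2}$.

\medskip\noindent\textbf{First step: capacitary potentials.}
The infimum defining $R=R_h(A)$ is achieved by some $W\ge0$. Put $w_A=RW$. This function solves $\triangle_pw_A+hw_A^{p-1}=0$ outside $A$. If $\Psi$ is Lipschitz and $\Psi(1)=0$, then $W+\ve\Psi(W)$ is admissible for small $\ve$ of either sign. Together with $I_h(W)=R^{1-p}$, this gives
\begin{equation}\label{EL}
\int\Psi'(w_A)|\nabla w_A|^p+\int hw_A^{p-1}\Psi(w_A)=\Psi(R)\qquad\text{for every Lipschitz }\Psi .
\end{equation}
Taking $\Psi=1$ gives $\int hw_A^{p-1}=1$. Taking $\Psi(w)=w\wedge t$ and using Lemma \ref{ltr} gives
\begin{equation}\label{wA}
w_A^*(y)\le C|y|^{-\nu},\qquad\text{with $C$ independent of $A$}.
\end{equation}
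As $\nu p<n$, the functions $w_A^p$ are uniformly integrable.

Let $A$ shrink to $x$, that is, $A\subset B_\ve$ with $\ve\to0$. By the local estimates, a subsequence of $w_A$ converges in $C^1_{loc}(M\setminus\{x\})$ and in $L^p(M)$. The limit $G$ is a solution on $M\setminus\{x\}$ with $\int hG^{p-1}=1$, so it is positive by the Harnack inequality. By \eqref{wA}, $\int_{B_\rho}G^p\le C\rho^{n-\nu p}$. The local estimates on rescaled annuli then give $G+r|\nabla G|\le Cr^{-\nu}$. The flux of $G$ satisfies
\[
-\int_{\partial B_\rho}|\nabla G|^{p-2}\partial_rG=\int_{M\setminus B_\rho}hG^{p-1}\longrightarrow1\qquad\text{as }\rho\to0 .
\]

\noindent\textbf{Second step: leading term and uniqueness.}
We use the scaling argument of \cite{KV}. Let $a=\limsup_{r\to0}G/\Gamma$, and choose points realizing this limit, at distances $r_j\to0$ from $x$. A subsequence of $r_j^\nu G(\exp_x(r_jy))$ converges in $C^1_{loc}(\R^n\setminus\{0\})$ to a $p$-harmonic function $G_\infty\ge0$ of flux 1. By the Harnack inequality, $G_\infty>0$. We have $G_\infty\le a\Gamma$ with equality at a point, so $a>0$. Since $\nabla\Gamma\ne0$, \eqref{lin} and the linear strong maximum principle give $G_\infty=a\Gamma$. Comparing fluxes, $a=1$. The same argument applies to the lower limit. Hence $G/\Gamma\to1$.

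For uniqueness we follow \cite{DS}. Let $G_1,G_2$ be two functions as in Proposition \ref{pgreen}, and put $V=(1+\ve)G_2$. The function $\psi=(G_1^p-V^p)_+$ vanishes near $x$. Test the equation of $G_1$ with $\psi G_1^{1-p}$ and that of $V$ with $\psi V^{1-p}$, and subtract. We get
\[
\int_{\{G_1>V\}}\big(\mathcal L(G_1,V)+\mathcal L(V,G_1)\big)=0 .
\]
By \eqref{picone}, $(G_1/V-1)_+$ is constant, hence zero. Thus $G_1\le G_2$, and by symmetry $G_1=G_2$. In particular, the whole family $w_A$ converges to $G$.

\medskip\noindent\textbf{Third step: the mass.}
Put $H=G-\Gamma$. Fix $\gamma\in(\nu,\sigma)$, and let $\Gamma_\pm=\Gamma\mp r^{\gamma-\nu}$. The volume density $\Theta$ in normal coordinates satisfies $\partial_r\Theta=O(r)$, and for some $c>0$,
\[
\triangle_p\Gamma_\pm=\frac1{\omega\,\Theta\,r^{n-1}}\,\partial_r\big(\Theta\,(1\pm cr^\gamma)^{p-1}\big).
\]
So $\pm\triangle_p\Gamma_\pm\ge c'r^{\gamma-n}$ near $x$ with $c'>0$, while $|\triangle_pG|\le Cr^{p-n}$. Compare $G$ with $(1\pm\ve)\Gamma_\pm$ plus a constant on $B_\rho\setminus\{x\}$, using $G/\Gamma\to1$, and let $\ve\to0$. For all small $\rho$ we obtain
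\begin{equation}\label{mp}
\min_{\partial B_\rho}H-\rho^{\gamma-\nu}\le H\le\max_{\partial B_\rho}H+\rho^{\gamma-\nu}\qquad\text{on }B_\rho\setminus\{x\}.
\end{equation}
Hence $H$ is bounded. Let $m=\limsup_{r\to0}H$ and $m_\rho=\sup_{B_{2\rho}}H$, so that $m_\rho\to m$.

We have $\triangle_pG-\triangle_p\Gamma=O(r^{\sigma-n})$ and $|\nabla G|+|\nabla\Gamma|\asymp r^{-\nu-1}$. By \eqref{lin}, the nonnegative function $m_\rho-H(\exp_x\rho y)$ solves a linear equation in divergence form on $\{\frac12<|y|<2\}$. The ellipticity constants are independent of $\rho$, and the right-hand side is $O(\rho^{\sigma-\nu})$. By \eqref{mp}, the minimum of this function on $|y|=1$ is at most $m_\rho-m+\rho^{\gamma-\nu}$, which tends to 0. By the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}, its maximum on $|y|=1$ tends to 0 as well. So $H\to m$. This proves Proposition \ref{pgreen}, with $m_h(x)=m$.

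\medskip\noindent\textbf{Fourth step: proof of Proposition \ref{pcap} a/.}
Let $T$ be large. For $A$ close to $x$, the set $E=\{w_A>T\}$ lies in a ball where \eqref{PS} applies, by the local estimates. Suppose that $R=R_h(A)>T$.

For $T\le t_0<t_1\le R$, put $z=(w_A\wedge t_1-t_0)_+$. By \eqref{EL} and \eqref{wA},
\[
\int|\nabla z|^p\le(t_1-t_0)\big(1+Ct_0^{-p/\nu}\big).
\]
Let $\rho_1$ and $\rho_0$ be the volume radii of $\{w_A\ge t_1\}$ and $\{w_A>t_0\}$. The function $z^*$ decreases from $t_1-t_0$ to 0 between these radii, and $|\Gamma'|=(\omega r^{n-1})^{-1/(p-1)}$. H\"older's inequality and \eqref{PS} give
\[
(t_1-t_0)\big(1-Ct_0^{-p/\nu}\big)\le\int_{\rho_1}^{\rho_0}\phi^{-p'}|\Gamma'|\,dr .
\]
Sum this over the intervals $[2^jT,2^{j+1}T]\cap[T,R]$. The corresponding intervals of radii do not overlap, and they lie in $[\rho_A,\rho_E]$. Since $\rho_E\le CT^{-1/\nu}$ and $\nu<\sigma$, we get
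\[
R-\Gamma(\rho_A)\le T-\Gamma(\rho_E)+CT^{1-\sigma/\nu}.
\]
As $A$ shrinks to $x$, $\limsup\vol E\le\vol\{G\ge T\}$. The volume radius of $B_\rho$ is $\rho(1+O(\rho^2))$, and $\nu<2$. So Proposition \ref{pgreen} gives $\Gamma(\rho_{\{G\ge T\}})=T-m+o(1)$ as $T\to\infty$. Sets with $R\le T$ may be ignored, because $\Gamma(\rho_A)\to\infty$. Letting $A$ shrink to $x$ and then $T\to\infty$, we obtain $\limsup(R_h(A)-\Gamma(\rho_A))\le m$. This is a/.

\medskip\noindent\textbf{Fifth step: proof of b/ and c/.}
Let $T=\inf_{B_\rho}G=\Gamma(\rho)+m+o(1)$, and put $W_\rho=(G\wedge T)/T$. Test the equation of $G$ with $G\wedge T-T$, which vanishes near $x$, and use $\int hG^{p-1}=1$. This gives
\[
I_h(G\wedge T)\le T\Big(1+C\int_{\{G>T\}}G^{p-1}\Big)\le T\big(1+CT^{-p/\nu}\big).
\]
Since $p>\nu$, we get $I_h(W_\rho)\le(T-o(1))^{1-p}$, which is b/. Together, a/ and b/ show that
\begin{equation}\label{ball}
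R_h(\overline B_\rho)=\Gamma(\rho)+m_h(x)+o(1).
\end{equation}

Let $h,k$ be two potentials and $A=\overline B_\rho$. Use the capacitary potential for $h$ as a competitor for $k$. This gives $R_h^p(R_k^{1-p}-R_h^{1-p})\le\int(k-h)w_A^p$. Letting $\rho\to0$, and writing $G_h$ for the Green function of $h$, we find
\[
(p-1)\big(m_h(x)-m_k(x)\big)\le\int(k-h)\,G_h^p .
\]
This proves the strict monotonicity. It also gives $(p-1)(m_{h-\ve}(x)-m_h(x))\le\ve\int G_{h-\ve}^p\le C\ve$, because the constant in \eqref{wA} is uniform for small $\ve$.

Finally, fix a small $\delta$, let $\rho<\delta/2$, and let $u\ge1$ on $B_\rho$. On almost every geodesic ray from $x$,
\[
1\le\int_\rho^\delta|\partial_ru|\,dr+\frac2\delta\int_{\delta/2}^\delta|u|\,dr .
\]
Apply H\"older's inequality with the weight $\omega r^{n-1}(1-Cr^2)$ and average over the rays. For a constant potential $B>0$ we obtain
\[
R_B(\overline B_\rho)\le\Gamma(\rho)-\Gamma(\delta)+C\delta^{2-\nu}+C_\delta B^{-1/(p-1)}.
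\]
By \eqref{ball}, $\limsup_{B\to\infty}m_B(x)\le-\Gamma(\delta)+C\delta^{2-\nu}$. The right-hand side tends to $-\infty$ as $\delta\to0$, which ends the proof. \qed

\end{document}
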